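\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Simple Lie Superalgebras with a Finite Grading}
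\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for simple Lie superalgebras of arbitrary
dimension in characteristic zero which have a finite inner grading, and
in particular for those graded by a finite root system. Such a
superalgebra comes from an associative superalgebra with
superinvolution, or consists of vector fields whose grading is carried
by finitely many odd variables, or has a nonzero multiplication
operator of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

A grading with finitely many nonzero components is a severe restriction
on a Lie algebra, however large the components are. Zelmanov \cite{Z1}
proved that in characteristic zero a simple Lie algebra with a
nontrivial finite $\Z$-grading is either finite-dimensional over its
centroid or is built from the skew elements of an associative algebra
with involution. The classification of the Lie algebras graded by finite
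root systems (\cite{BM}, \cite{BZ}, \cite{N}) is a companion to this
theorem. It drops simplicity, assumes a finer grading, and describes the
Lie algebra by a coordinate algebra.

The second theory has been carried over to superalgebras (see \cite{BE},
\cite{MZ} and the references in \cite{BEM}). Its last classical case,
A$(n,n)$, was settled by Benkart, Elduque and Mart\'{\i}nez \cite{BEM}.
In small rank the coordinates are as hard to understand as the Lie
superalgebra itself. For A$(1,1)$ they form an arbitrary Jordan
superalgebra with unital subsuperalgebra $\mathfrak M_{1,1}(\F)^+$, and
the examples in \cite{BEM} range from matrix superalgebras to the
Cheng--Kac superalgebras of vector fields. To see what the simple
objects of the theory are, one needs a counterpart of Zelmanov's theorem
which allows for vector fields. We use the following terms.

\begin{definition}
A \emph{finite grading} of a Lie superalgebra is a $\Z$-grading
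$L=\bigoplus_{i=-n}^nL_i$, compatible with parity, with $L\ne L_0$. It
is \emph{inner} if there is an even $h\in L$ with $[h,x]=ix$ for all $i$
and all $x\in L_i$.
\end{definition}

\begin{definition}\label{types}
Let $L$ be a simple Lie superalgebra over $\F$ with a finite grading.
\begin{enumerate}
\item $L$ is of \emph{associative type} if there is a finitely graded
$*$-simple associative superalgebra $R$, with a superinvolution $*$
preserving degrees, such that $L$ is isomorphic to the quotient of
\[
\bigoplus_{i\ne0}K(R_i)\ \oplus\ \sum_{i\ne0}[K(R_i),K(R_{-i})]
\]
by its center. Here $K(X)=\{a-a^*\mid a\in X\}$.
\item $L$ is of \emph{vectorial type} if, for some field extension $\K$
of $\F$, the superalgebra $L_\K=L\otimes\K$ has a proper graded
subsuperalgebra $\frp$ such that $\bigoplus_{i\ne0}(L_\K/\frp)_i$ is
finite-dimensional and purely odd.
\end{enumerate}
\end{definition}

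\begin{remark}
The special linear superalgebras occur in (1) with $R=A\oplus A^{op}$.
In (2), $L_\K$ acts faithfully and transitively by derivations on the
coinduced algebra (see \cite{S})
\[
\Hom_{U(\frp)}(U(L_\K),\K)\cong
\mathcal O\otimes\Lambda(\xi_1,\dots,\xi_r).
\]
Here $\mathcal O$ is an algebra of formal power series in even and odd
variables of degree zero, possibly infinitely many, and the $\xi_j$ are
odd variables of nonzero degree. This explains why the grading is
finite.
\end{remark}

Simple Lie superalgebras have been classified under finiteness
conditions: by Kac in the finite-dimensional and linearly compact cases
(\cite{K1}, \cite{K2}), and by Kac, Mart\'{\i}nez and Zelmanov
\cite{KMZ} when they come from graded Jordan superalgebras of growth
one. In arbitrary dimension, the closest work is that of Shestakov and
Zelmanov (\cite{SZ1}, \cite{SZ2}) on simple unital Jordan superalgebras.
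These correspond to gradings with three components defined by a copy of
$\mathfrak{sl}_2$.

The aim of this paper is to treat gradings of any length, with no
condition on the dimension or on the even part. We show (Theorem
\ref{main}) that \emph{a central simple Lie superalgebra with a finite
inner grading is of associative or vectorial type, unless its
multiplication algebra contains a nonzero operator of finite rank}. The
same holds for every finite grading of a finitely generated central
simple Lie superalgebra. The result is a structure theorem and falls
short of a complete list; Remark \ref{open} says what is left open.

Zelmanov's argument does not apply directly. A simple Lie superalgebra
may contain sandwiches, its grading need not be symmetric, and all its
elements of nonzero degree may be odd. We divide the problem according
to whether the multiplication algebra is spanned by products of bounded
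length. If it is not, a variant of the characteristic variety (compare
\cite{G}) produces vector fields. If it is, and there are no
multiplications of finite rank, we pass to an ordinary Lie algebra with
the same multilinear identities. We prove that it has no sandwiches,
following in outline Kostrikin's idea of making a sandwich thicker
\cite{Ko}. The structure theory of ordinary Jordan pairs and prime rings
then becomes available.

Throughout, $\F$ has characteristic zero. A simple Lie superalgebra is
regarded as an algebra over its centroid, so it is central simple. We
write $\Lambda$ for the Grassmann algebra on countably many generators,
and $\frg_\pm$ for the sum of the components of positive or negative
degree of a graded algebra $\frg$.

\section{Multiplication algebras}

From now on $L$ is a central simple Lie superalgebra with a finite
grading. Reversing the grading if necessary, we assume that $L_n\neq0$
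and $L_i=0$ for $|i|>n$. The space $L_{-n}$ may be zero. Since the
components of nonzero degree generate an ideal,
$L_0=\sum_{i\ne0}[L_i,L_{-i}]$.

The \emph{multiplication algebra} $E$ is the unital associative algebra
generated by $\ad L$. Let $E^{(m)}$ be the span of the products of at
most $m$ elements of $\ad L$. We use the same notation for enveloping
algebras. An odd endomorphism of the adjoint module has square zero,
because $L=[L,L]$, and so it vanishes. Hence $E$ is dense in $\End L$.
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, an element of $E^{(m)}$
of degree zero acts on $L_n$ as an element of $U^{(m)}(L_0)$, and
likewise on $L_{-n}$. In particular these two $L_0$-modules are
irreducible or zero.

\begin{proposition}\label{unbounded}
Assume that $L_{\bar1}\ne0$, and that the grading is inner or $L$ is
finitely generated. If $E\ne E^{(m)}$ for all $m$, then $L$ is of
vectorial type.
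\end{proposition}

\begin{proof}
The algebra $\gr E$ is supercommutative, and by hypothesis the image of
$L$ in it is not nilpotent. Given a set $X$ of variables with assigned
degrees and parities, form the free product of $L$ with the free Lie
superalgebra on $X$. Let $\widetilde L$ be its quotient by the ideal
generated by the components of degree outside $[-n,n]$ and, in the inner
case, by the elements $[h,x]-(\deg x)x$, $x\in X$. Factor out of
$U(\widetilde L)$ the ideal generated by the components of degree
outside $[-2n,2n]$, and let $S$ be the associated graded algebra for the
PBW filtration. It is a Poisson superalgebra whose homogeneous elements
of nonzero degree are nilpotent. Substituting for the variables elements
of $L\otimes\Lambda$ of the same degrees and parities gives a
homomorphism $S\to\gr E\otimes\Lambda$.

We choose $X$ so that $S$ contains a suitable even element $w$ which is
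not nilpotent. Suppose that the grading is inner. For some $i\ne0$ the
image of $[L_i,L_{-i}]$ in $\gr E$ is not nilpotent. Take $X=\{x,y\}$,
with degrees $i,-i$ and equal parities, and $w=[x,y]$. Suppose that
$w^k=0$ for both choices of the parity. The elements
$\sum\lambda_\sigma\sigma$ of the group algebra of $S_N$ such that
\[
\sum_\sigma\lambda_\sigma[x_1,y_{\sigma1}]\cdots[x_N,y_{\sigma N}]=0
\quad\text{in }\gr E\otimes\Lambda
\]
for all even $x_a\in L_i\otimes\Lambda$, $y_a\in L_{-i}\otimes\Lambda$
form a two-sided ideal. Linearizing $w^k=0$ shows that it contains the
symmetrizer and the antisymmetrizer of $S_k$. For $N=k^2$ every Young
diagram has a row or a column of length at least $k$. So the ideal
contains $1$, contrary to the choice of $i$.

If instead $L$ has homogeneous generators $g_1,\dots,g_s$, then
$L=\sum_j[g_j,L]$, and some $[g_j,L_i]$ is not nilpotent in $\gr E$.
Take one variable $x$ of degree $i$ and of the parity of $g_j$. By
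linearization, $w=[g_j,x]$ is not nilpotent.

In either case there is a homomorphism $\varphi$ from $S$ to a field
$\K$ with $\varphi(w)\ne0$. It kills the odd elements and the elements
of nonzero degree. Then
\[
\widetilde\frp=\{a\in\widetilde L_\K\mid
\varphi([a,\widetilde L_\K])=0\}
\]
is a graded subsuperalgebra. Put $T=\widetilde L_\K/\widetilde\frp$. If
$r|l|>2n$ and $a_1,\dots,a_r$ have degree $l$, then $a_1\cdots a_r=0$ in
$S\otimes\K$. Take Poisson brackets with $b_1,\dots,b_r$ of degree $-l$
and apply $\varphi$. Only the terms in which each $a_j$ is
differentiated exactly once survive. If all $a_j=a$ and all $b_j=b$ are
even, we get $\varphi([b,a])^r=0$. If all are odd, we get
$\det\varphi([b_j,a_k])=0$. Thus, for $l\ne0$, the space $T_l$ is purely
odd of dimension at most $2n/|l|$.

If $L_\K\not\subseteq\widetilde\frp$, take
$\frp=L_\K\cap\widetilde\frp$. Otherwise we are in the inner case, and
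$T$ is an $L_\K$-module on which $h$ acts nontrivially, since
$x\notin\widetilde\frp$. If $L_\K$ killed $T_{\bar0}$, the purely odd
module $T/T_{\bar0}$ would be nontrivial and killed by $L_{\bar1}$. This
contradicts the simplicity of $L_\K$. So some even $v\in T_0$ has
$L_\K v\ne0$, and we let $\frp$ be its annihilator.
\end{proof}

\section{The generic Lie algebra}

\emph{In Sections 3--5 we assume that $E=E^{(m)}$ for some $m$, and that
$E$ contains no nonzero operator of finite rank.} The grading need not
be inner.

Let $G=(L\otimes\Lambda)_{\bar0}$, an ordinary $\Z$-graded Lie algebra.
Let $\cF$ be the free algebra of the variety of graded Lie algebras
generated by $G$, on countably many variables of each degree in
$[-n,n]$. It has a second grading, by the \emph{length} of monomials. By
the \emph{values} of $f\in\cF$ we mean the elements of $L$ which occur
as coefficients of Grassmann monomials when $f$ is evaluated on $G$.
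Their span is a graded $L_0$-submodule, nonzero if $f\ne0$. Elements of
$\cF\oplus\cF$ and $\cF^{\otimes r}$ have values in $L\oplus L$ and
$L^{\otimes r}$ in the same way.

We often use the following observation. Suppose that an expression
linear in $f$ vanishes, and that the variables of $f$ occur nowhere else
in it. Then it still vanishes when $f$ is replaced by any of its values,
with the usual signs.

Let $u$ be a sum of new variables, one of each negative degree, and let
$v$ be such a sum for the positive degrees. We call
$g=\exp(\ad u)\exp(\ad v)$ a \emph{generic automorphism}. By the PBW
theorem, the values of $ga$ span the $L$-module generated by the values
of $a$. So they span $L$ if $a\ne0$. Likewise, if $a,b\in\cF$ are
linearly independent, then the values of $(ga,gb)$ span $L\oplus L$,
since every proper submodule of $L\oplus L$ satisfies a linear equation
with coefficients in $\F$.

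\begin{lemma}\label{tensor}
Every nonzero element of $\cF^{\otimes r}$ has a nonzero value.
\end{lemma}

\begin{proof}
First, no element of $E$ has finite nonzero rank on a component $L_i$.
Indeed, an operator of maximal degree in $E$ maps $L$ into $L_n$.
Following it by a suitable homogeneous operator, we can map $L$ into
$L_i$ with a prescribed vector in the image. Composing would then give a
nonzero operator of finite rank.

Call a multilinear map $f(x_1,\dots,x_d)$ into $L$ \emph{decomposable}
if it is a finite sum of products $\alpha(x_T)F(x_{T'})$. Here $T$ is a
nonempty set of indices, $T'$ is its complement, and $\alpha$ is
scalar-valued. We claim that a nonzero multilinear Lie polynomial,
possibly with coefficients from $L$, is not decomposable. Argue by
induction on $d$, the case $d=0$ being trivial. Let $x_d$ lie in the
common kernel of the forms $\alpha$ with $T=\{d\}$. Then $f$ is
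decomposable in the other variables, and so it is zero. Thus $f$
vanishes for $x_d$ in a subspace of finite codimension of some $L_i$.
Fixing the other variables suitably gives an operator of finite nonzero
rank on $L_i$, which is impossible.

Now use induction on $r$. By linearization we need only consider a
nonzero multilinear element $\sum_{T,j}f_{T,j}(x_T)\otimes
g_{T,j}(x_{T'})$. We may assume that for each $T$ the $f_{T,j}\in\cF$
are linearly independent and the $g_{T,j}\in\cF^{\otimes(r-1)}$ are
nonzero. Suppose that all values vanish, and choose a maximal $T$ which
occurs. Substitute elements of $L$ for $x_{T'}$ and apply a linear form
to the second factor, so that some $g_{T,j}$ gives a nonzero scalar.
Every other set which occurs omits an index of $T$, so its terms become
decomposable. Hence a nontrivial combination of the $f_{T,j}$ is
decomposable, a contradiction.
\end{proof}

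In the rest of this section we identify an element with its adjoint
operator, so that $axb$ applied to $y$ is $[a,[x,[b,y]]]$.

\begin{lemma}\label{thick}
If $a,b\in\cF$ satisfy $[a,b]=[a,[x,b]]=[a,[x,[y,b]]]=0$ for all
$x,y\in\cF$, then $a$ and $b$ are linearly dependent.
\end{lemma}

\begin{proof}
By the Leibniz rule, $[wa,w'b]=0$ whenever the words $w,w'$ have at most
two letters in all. For words $w$ with three letters, $[a,wb]$ is
symmetric in the letters and equals $[b,wa]$. As operators, therefore,
\[
ab=ba=0,\qquad axb=bxa=0,\qquad axyb=bxya .
\]
So under any evaluation in $G$, the map $w\mapsto awb-bwa$ of
$E\otimes\Lambda$ kills $E^{(2)}$. Apply it to a word with $k$ letters,
and commute the last factor to the left through the word. The terms in
which at most two letters are absorbed in commutators vanish. The others
have at most $2+k-3$ factors. Thus the map lowers the filtration of $E$.

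Suppose that $a,b$ are independent. Take $k=m+1$ copies $(a_j,b_j)$ of
$(ga,gb)$ in disjoint sets of variables. The composite of the
corresponding $k$ maps is zero. Since $E$ is dense, the tensor
\[
\sum\pm\,u_k\cdots u_1z\otimes u_1'\cdots u_k'z',\qquad
(u_j,u_j')=(a_j,b_j)\text{ or }(b_j,a_j),
\]
has no nonzero value, where $z,z'$ are new variables of degree $n$. But
the values of each $(a_j,b_j)$ span $L\oplus L$, and $L$ has zero
center. By induction on $k$, the $2^k$ left factors are linearly
independent and the right factors are nonzero. This contradicts Lemma
\ref{tensor}.
\end{proof}

An element $c$ is a \emph{sandwich} if $c^2=0$ as an operator. Then
\[
cxc=0,\qquad cxyc=cyxc,\qquad [cx,cy]=0
\]
for all $x,y$, and the commutator of two sandwiches is a sandwich. We
will need the following theorem of Zelmanov \cite{Z3} and
Medvedev--Zelmanov \cite{MeZ}:
\begin{equation}\label{nil}
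\text{\emph{if a Jordan $\F$-algebra $J$ is nil of bounded index, then
$J^2$ is nilpotent.}}
\end{equation}

\begin{lemma}\label{delta}
Let $d\in\cF$ be a sandwich and $b\in[d,\cF]$. If $[t,b]=[t,[x,b]]=0$
for all $x\in\cF$, then $a=[d,t]$ and $b$ are linearly dependent.
\end{lemma}

\begin{proof}
For all $x$ we have $db=0$, $[dx,b]=0$ and $d[x,b]=0$. In particular
$[a,b]=0$. Applying $d$ to $[t,[x,b]]=0$ gives $[a,[x,b]]=0$. The
element $[t,[x,[y,b]]]$ is symmetric in $x,y$ and equals
$[[y,[x,t]],b]$. So $d$ kills it, and
\[
0=[a,[x,[y,b]]]+[t,[y,[dx,b]]]+[t,[x,[dy,b]]]=[a,[x,[y,b]]].
\]
Now apply Lemma \ref{thick}.
\end{proof}

\begin{proposition}\label{nosand}
The Lie algebra $\cF$ has no nonzero sandwich.
\end{proposition}

\begin{proof}
Let $c\ne0$ be a sandwich and put $T=[c,\cF]\ne0$. The element $cxycz$
is symmetric in $x,y,z$. So $\langle cx,cy,cz\rangle=cxycz$ is a
well-defined symmetric triple product on $T$. If
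$\langle T,T,v\rangle=0$, then $v\in\F c$ by Lemma \ref{thick}.
Comparing terms of least length gives $v=0$. In particular there is
$y\in T$ with $t=\langle y,y,y\rangle\ne0$.

For $u,v\in T$ put $\rho_{uv}=\langle u,v,\cdot\,\rangle$,
$\rho_u=\rho_{yu}$ and $\rho=\rho_{yy}$. The relation $cx'c=0$ with
$x'=(\ad x)^4c$ gives $cx^2cx^2c=0$. Thus $\rho_{uu}^2=0$ for all $u$,
and linearization gives
\begin{equation}\label{lin}
\begin{gathered}
\rho\rho_u+\rho_u\rho=0,\qquad \rho_u\rho_{uu}+\rho_{uu}\rho_u=0,\\
\rho\rho_{uv}+\rho_{uv}\rho+2(\rho_u\rho_v+\rho_v\rho_u)=0.
\end{gathered}
\end{equation}
Define $u\cdot v=\langle y,u,v\rangle$. By the first relation,
$\ker\rho$ is an ideal for this product. Let $J=T/\ker\rho$.

Apply the second relation to $y$, and the third, with $v=u$, to $u$.
Then apply $\rho$. We obtain
$\rho(u^3)+\rho\rho_{uu}\rho u=0=\rho\rho_{uu}\rho u+4\rho(u^3)$. So $J$
is a commutative algebra with $u^3=0$. Such an algebra is a Jordan
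algebra and satisfies
$u\cdot(v\cdot s)+v\cdot(u\cdot s)=-(u\cdot v)\cdot s$. Applying the
third relation to $y$, and also composing it with $\rho$, we get
\begin{equation}\label{two}
\langle u,v,t\rangle=3\rho(u\cdot v),\qquad
\rho\rho_{uv}\rho s=2\rho\bigl((u\cdot v)\cdot s\bigr).
\end{equation}

Since $\langle T,T,t\rangle\ne0$, we have $J^2\ne0$. By \eqref{nil}
there is a nonzero $s\in J^2$ with $J^2\cdot s=0$. Put
$t'=\rho s\ne0$. By \eqref{two}, $t'\in\langle T,T,t\rangle$. Comparing
lengths shows that $t$ and $t'$ are linearly independent. For all
$x,u,v\in T$,
\begin{equation}\label{three}
\langle t,x,\rho_{uv}t'\rangle=3\rho\rho_x\rho_{uv}\rho s
=-3\rho_x\rho\rho_{uv}\rho s=0 .
\end{equation}

Let $e,e'$ be copies of $gc$ in new, disjoint sets of variables. They
are sandwiches whose values span $L$. The sandwich $d=[e,[e',c]]$ acts
on $T$ as $\rho_{uv}$ with $u=[c,e]$, $v=[c,e']$. Put $b=[d,t']\in T$.
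Then $[t,b]=0$, and $[t,[x,b]]=\langle t,cx,b\rangle=0$ by
\eqref{three}. By Lemma \ref{delta}, $d$ kills a nontrivial linear
combination $t''$ of $t$ and $t'$. The variables of $e,e'$ do not occur
in $c$ or $t''$, so $\langle T,T,t''\rangle=0$. Hence $t''=0$, a
contradiction.
\end{proof}

\section{Jordan pairs}

The pair $\cV=(\cF_n,\cF_{-n})$ is a Jordan pair under
$\{x,y,z\}=[[x,y],z]$. An absolute zero divisor of $\cV$ is a sandwich
of $\cF$, so $\cV$ is nondegenerate. In particular $L_{-n}\neq0$ and
$\{L_n,L_{-n},L_n\}=L_n$.

Call a subspace of $\cF$ \emph{verbal} if all graded endomorphisms
preserve it. It is then preserved by all derivations of degree zero. If
$P$ is a nonzero verbal ideal of $\cV$, the values of $P^\pm$ span
$L_{\pm n}$.

\begin{lemma}\label{sep}
Let $P$ be a nonzero verbal ideal of $\cV$, and put
\[
\mu(v_0\otimes\dots\otimes v_s)=
\{v_0,y_1,\{v_1,y_2,\dots\{v_{s-1},y_s,v_s\}\dots\}\}.
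\]
Suppose that $\tau\in\cF_n^{\otimes(s+1)}$ satisfies
$\mu((w_0\otimes\dots\otimes w_s)\tau)=0$ for all $y_j\in P^-$ and all
$w_j\in U^{(m)}(\cF_0)$. Then $\tau=0$.
\end{lemma}

\begin{proof}
Each value of $\tau$ satisfies the same equations with $y_j\in L_{-n}$
and $w_j\in U^{(m)}(L_0)$. These $w_j$ act densely on $L_n$, and $\mu$
is not identically zero on $L$. So all values of $\tau$ vanish, and
Lemma \ref{tensor} applies.
\end{proof}

It follows that $\cV$ is prime. Indeed, let $I,I'$ be nonzero ideals
with $I\cap I'=0$. By nondegeneracy there is a nonzero Jordan monomial
$f\in I^+$ with more than $m$ factors from $I$. Then
$U^{(m)}(\cF_0)f\subseteq I^+$. Choose $f'\in I'^+$ in the same way. The
tensor $f\otimes f'$ contradicts Lemma \ref{sep}.

Thus $\cV$ is strongly prime, that is, prime and nondegenerate. Nonzero
ideals of a strongly prime pair are strongly prime \cite{Mc}, and the
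local algebras of a nondegenerate pair are nondegenerate.

\begin{lemma}\label{dep}
Let a nonzero verbal ideal $P$ of $\cV$ be an $\F$-subpair of a Jordan
pair over an extension field $C$.
\begin{enumerate}
\item[(i)] Let $f_0,\dots,f_s\in P^+$ and let
$\gamma_0,\dots,\gamma_s\in C$ be not all zero. If
$\sum\gamma_k\,wf_k=0$ for all $w\in U^{(m)}(\cF_0)$, then the $f_k$ are
linearly dependent over $\F$.
\item[(ii)] If $y\in P^-$ and the elements of $P^+$ are algebraic of
bounded degree over $C$ in the $y$-homotope, then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\mu$ is $C$-multilinear, Lemma \ref{sep} applies to
$\sum\sgn(\sigma)f_{\sigma0}\otimes\dots\otimes f_{\sigma s}$.

(ii) Let $p(x)=0$, where $p$ has degree at most $N$ and no constant
term. Let $w=\delta_1\cdots\delta_j$ with $\delta_i\in\cF_0$ and
$j\le m$. Adjoin commuting scalars $s_i$ with $s_i^2=0$, and let
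$\tilde x,\tilde y$ be the images of $x,y$ under the automorphism
$\prod(1+s_i\delta_i)$. In the $\tilde y$-homotope, $p(\tilde x)$
vanishes modulo the $s_i$, so $p^{m+1}(\tilde x)=0$. The coefficient of
$s_1\cdots s_j$ in $\tilde x^k$ is $w(x^k)$. By (i), the powers $x^k$
with $k\le N(m+1)$ are dependent over $\F$. Comparing lengths gives
$x^{N(m+1)}=0$. The local algebra of $P$ at $y$ is thus nondegenerate
and nil of bounded index. By \eqref{nil} it is zero, and so $y=0$.
\end{proof}

We now quote the structure theory of strongly prime Jordan pairs, due to
Zelmanov \cite{Z2}, in the form given in \cite{DA1}, \cite{DA2} and
\cite{DAM}. An \emph{$r$-tad} is an expression
$a_1\cdots a_r+a_r\cdots a_1$, with $r$ odd, in an associative envelope.
There is a T-ideal $\cH$ of the free Jordan pair with the following
properties.
\begin{enumerate}
\item[(H1)] In a special pair $V$, all $r$-tads of elements of $\cH(V)$
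lie in $\cH(V)$.
\item[(H2)] In the free special pair, a pentad whose first entry lies in
$\cH$ is a Jordan polynomial.
\item[(H3)] A strongly prime pair $V$ is either special with
$\cH(V)\ne0$, or of Clifford or exceptional type. In the latter cases it
is an $\F$-subpair of a pair over an extension field whose homotopes are
algebraic of bounded degree.
\end{enumerate}
By Lemma \ref{dep}(ii), $\cV$ is special and $P=\cH(\cV)$ is a nonzero
verbal ideal. We fix this $P$. For prime rings and their generalized
polynomial identities (GPI) we refer to \cite{BMM}.

\begin{lemma}\label{ring}
There is a prime $\F$-algebra $A$, with symmetric Martindale ring $Q$
and extended centroid $C$, and an idempotent $e\in Q$, such that:
\begin{enumerate}
\item[(i)] $P$ is a subpair of $(eQ(1-e),(1-e)Qe)$. Either $P^+$
contains $ez(1-e)$ for all $z\in A$, or $A$ has an involution and $P^+$
contains $e(z-z^*)(1-e)$ for all $z\in A$.
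\item[(ii)] The Lie algebra of derivations of degree zero of $\cF$ acts
on $A$ and $Q$ by derivations, extending its action on $P$. These kill
$e$ and commute with the involution.
\item[(iii)] $A$ satisfies no nontrivial GPI, and $C$ is algebraic over
$\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the universal associative envelope of $\cV$, generated by $\cV^\pm$
in degrees $\pm1$ subject to $\cV^\pm\cV^\pm=0$ and
$\{x,y,z\}=xyz+zyx$. It has an involution equal to $-1$ on $\cV$. Let
$B$ be the subalgebra generated by $P$. By (H1), $K(B_{\pm1})=P^\pm$.
Hence there is a largest graded $*$-ideal $N$ with $K(N_{\pm1})=0$. For
a derivation $\delta$ as in (ii), $N+\delta N$ is another such ideal, so
$\delta N\subseteq N$. Replace $B$ by $B/N$.

Now every nonzero graded $*$-ideal meets $P$. Since $P$ is strongly
prime, $B$ is graded $*$-prime, and passing to leading terms shows that
it is $*$-prime. Let $e$ be the Peirce idempotent, a multiplier of $B$,
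with $B_1=eB(1-e)$. If $B$ is prime, take $A=B$. Otherwise $B$ has a
nonzero prime ideal $\mathfrak a$ with
$\mathfrak a\cap\mathfrak a^*=0$, and we take $A=\mathfrak a^*$. As the
annihilator of $\mathfrak a$, it is stable under derivations and
multipliers. The pair $P$ embeds in $B/\mathfrak a\subseteq Q$, and
$z-z^*$ maps to $z$ for $z\in A$. This proves (i) and (ii).

A nonzero ideal of $A$ which is stable under multiplication by $e$, and
under the involution if there is one, meets both $P^+$ and $P^-$.
Suppose that $A$ satisfies a GPI. By Martindale's theorem, the
intersection of $A$ with the socle of $AC$ is such an ideal, and $yACy$
is finite-dimensional over $C$ for each $y$ in it. Taking
$0\ne y\in P^-$ contradicts Lemma \ref{dep}(ii).

Finally let $\lambda\in C$. If there is an involution, we may assume
that $\lambda^*=\lambda$. The ideal
$\{z\in A\mid\lambda^kz\in A\text{ for }k\le m+1\}$ gives a nonzero
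$f\in P^+$ with $\lambda^kf\in P^+$ for $k\le m+1$. Each
$w\in U^{(m)}(\cF_0)$ acts as a differential operator of order at most
$m$ over $C$. Hence
$\sum_k\binom{m+1}k(-\lambda)^{m+1-k}w(\lambda^kf)=0$. By Lemma
\ref{dep}(i), $\lambda$ is algebraic over $\F$.
\end{proof}

We use two theorems about $A$. A prime ring with a nontrivial
generalized identity involving the involution satisfies a nontrivial GPI
\cite{BMM}. In a differential identity, the images of a variable under
distinct PBW words in derivations which are $C$-independent modulo the
inner derivations of $Q$ may be replaced by independent variables. This
is due to Kharchenko \cite{Kh}, and to Chuang \cite{Ch} for rings with
involution.

The first theorem shows that
\begin{equation}\label{p}
p=y\,[x'y,[xy,x''y]]
\end{equation}
does not vanish identically for $x,x',x''\in P^+$, $y\in P^-$. It is a
Jordan polynomial, being a multiple of the image under $Q_y$ of an
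associator in the $y$-homotope. So $\cH^+$, $\cH^-$ and $p$ all take
nonzero values on the superpair $(L_n,L_{-n})$.

\section{Associative envelopes}

For a $\Z$-graded Lie superalgebra $\frg$, let $\cU(\frg)$ be the
augmentation ideal of $U(\frg)$ modulo the ideal generated by its
components of degree outside $[-n,n]$. It has a superinvolution equal to
$-1$ on $\frg$. The next lemma passes from the extreme components to the
whole algebra, by constructing a module half as wide as the adjoint
module.

\begin{lemma}\label{half}
The map $\cF_n\to\cU(\cF)$ is injective.
\end{lemma}

\begin{proof}
Let $\pr\colon U(\cF)\to U(\cF_0)$ be the projection along
$\cF_-U(\cF)+U(\cF)\cF_+$. For $a\in\cF_+$ and $b\in\cF_-$ put
\[
\theta=\sum_{k\ge0}\theta_kt^k,\qquad
\theta_k=\pr\bigl((\exp a)_k(\exp b)_{-k}\bigr),
\]
where subscripts on the exponentials denote homogeneous components.
Since $\pr$ is a coalgebra map, $\theta$ is the exponential of a series
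with coefficients in $\cF_0$. On $\cF_n$ the element $\theta_k$ acts as
$(\exp a)_k(\exp b)_{-k}$, and hence as zero if $k>2n$.

Let $\frm=U(\cF_-)P^+$ be the ideal of $\cF$ generated by $P^+$. It is
verbal, and $\frm_n=P^+$. For $a\in P^+$ we have
$\theta=\exp(\delta_1t^n+\delta_2t^{2n}+\cdots)$, where $\delta_1$ is
the component of degree zero of $\exp(-\ad b)a$. These elements
$\delta_1$ span $\frm_0$. The operator
\[
\theta_{3n}=\tfrac16\delta_1^3+
\tfrac12(\delta_1\delta_2+\delta_2\delta_1)+\delta_3
\]
kills $P^+$. If $\delta_1$ were not inner on $Q$, the theorems of
Kharchenko and Chuang, applied to the term $\delta_1^3$, would give
$ez(1-e)=0$, respectively $e(z-z^*)(1-e)=0$, for all $z\in A$. This is
false. So every $\delta\in\frm_0$ acts as $\ad q$ for some $q\in Q$
commuting with $e$.

Let $\epsilon$ be the derivation of $\cF$ which multiplies a monomial by
its length. It kills $C$, by Lemma \ref{ring}(iii). If $\delta$ has
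length $l$, then $\epsilon q-lq\in C$. As $l>0$, there is a unique
choice $q=q(\delta)$ with $\epsilon q=lq$. By uniqueness,
$q\colon\frm_0\to Q$ is a Lie homomorphism, and $q([x,y])=xy-yx$ for
$x\in P^+$, $y\in P^-$.

Now take $a\in\frm_+$ and $b\in\frm_-$. Then $\theta$ acts on
$v\in P^+$ by $v\mapsto cvc'$, where
\[
c=\sum c_it^i=e\,q(\theta),\qquad
c'=\sum c_j't^j=(1-e)\,q(\theta)^{-1}.
\]
Since $A$ has no GPI, $\sum_{i+j=k}c_i\otimes c_j'=0$ in $Q\otimes_CQ$
for $k>2n$. The elements $c_i,c_i'$ with $i>0$ are sums of eigenvectors
of $\epsilon$ with positive eigenvalues. Projecting either tensor factor
to the eigenvalue zero shows that $c$ and $c'$ are polynomials.
Consequently
\[
\deg c+\deg c'\le2n .
\]

Let $0\ne x\in P^+$. The local algebra at $x$ is nondegenerate, so
$xy'xy'x\ne0$ for some $y'\in P^-$. Then $y=y'xy'$ lies in
$\frm\cap P^-$, and $xy\ne0\ne yx$. Replace $a,b$ by $a+sx$, $b+sy$ with
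$s\in\F$. All $c_i,c_j'$ become polynomials in $s$, and the coefficient
of $s^2$ in $c_n'$ is $yx$. So for almost all $s$ we have $\deg c'\ge n$
and therefore $\deg c\le n$. Hence $c_k=0$ for $k>n$ and all $s$,
including $s=0$.

Let $\frm_0$ act on $M_0=eQ$ by left multiplication through $q$, and let
$\frm_+$ act trivially. Let $M$ be the quotient of the induced
$\frm$-module by its largest graded submodule meeting $M_0$ trivially.
The components of $\exp a$ and $\exp b$ span $U(\frm_+)$ and
$U(\frm_-)$. So the vanishing of $c_k$ means that $M_{-k}=0$ for $k>n$.
Therefore $\cU(\frm)$ acts on $M$. With $x,y$ as above, $x$ acts
nontrivially on $yM_0$. Thus $\frm_n$ embeds in $\cU(\frm)$.

The values of $\frm$ span $L$, so $\frm$ generates the same variety as
$\cF$. Each nonzero $f\in\cF_n$ therefore has nonzero image under some
graded homomorphism $\cF\to\frm$. Hence $f\ne0$ in $\cU(\cF)$.
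\end{proof}

\begin{proposition}\label{bounded}
If $E=E^{(m)}$ and $E$ has no nonzero operator of finite rank, then $L$
is of associative type.
\end{proposition}

\begin{proof}
\emph{Step 1: a cover of $L$.} Let $\cF^s$ be the free graded Lie
superalgebra on the superspace $W=L$, subject to the multilinear graded
identities of $L$. Let $\pi\colon\cF^s\to L$ be the natural map. Lemma
\ref{half} is a statement about multilinear components, so it holds for
$\cF^s$ as well.

The ideals of $\cF^s$ generated by the values of $\cH^+$, of $\cH^-$ and
of $p$ on $(\cF^s_n,\cF^s_{-n})$ all map onto $L$. So does their
intersection $I$. Choose a graded endomorphism $\sigma$ with
$\sigma(W)\subseteq I$ and $\pi\sigma=\pi$. Let $\frg$ be the direct
limit of $\cF^s$ under $\sigma$. Then $\pi$ extends to $\frg$, and
$\frg_n$ embeds in $\cU=\cU(\frg)$. The kernel of $\frg\to\cU$ maps to a
proper ideal of $L$, hence to zero. We may therefore replace $\frg$ by
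its image in $\cU$.

Put $V^\pm=\frg_{\pm n}$. By construction $V=\cH(V)$, the values of $p$
span $V^-$, and each of $V^\pm$ generates $\frg$ as an ideal. In
particular $\frg_0=\sum_{i\ne0}[\frg_i,\frg_{-i}]$.

The computations below are multilinear, and we write them for even
elements. Put $\{a\}=a-a^*$. Let $B$ be the subalgebra generated by $V$,
and let $\Gamma=\sum_{j\ge1}(V^+V^-)^j$. Then $K(B_{\pm n})=V^\pm$ by
(H1), and
\[
\Gamma^2=\Gamma,\qquad B_n=\Gamma B_n=B_n\Gamma^*.
\]
By \eqref{p}, $\Gamma$ is generated as an ideal of itself by
$[\Gamma,\Gamma]$. For $z\in\cU_j$, the bound on degrees gives
\begin{equation}\label{zero}
\cU_{\pm n}\,z\,\cU_{\mp n}=0\ \ (j\ne0),\qquad
\cU_{\pm n}\,z\,\cU_{\pm n}=0\ \ (j\ne\mp n).
\end{equation}
It also gives $\frg_+\Gamma=0=\Gamma\frg_-$.

\emph{Step 2: one-sided products.} Let $z\in\frg_{-j}$ with $0<j<n$. For
$v\in V^+$ and $v'\in V^-$, \eqref{zero} gives $[[z,v],v']=\{zvv'\}$. It
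also gives $\{\{zk\}k'\}=\{zkk'\}$ for $k,k'\in\Gamma$. So $\{zk\}$ lies
in the ideal of $\frg$ generated by $z$, for all $k\in\Gamma$. Likewise
$\{kz'\}$ lies in the ideal generated by $z'$, for $z'\in\frg_j$. For
$j=n$ these elements lie in $\frg$ by (H1).

If $a$ is a word in $\frg_-$ and $z\in\frg_-$, then
$[z,\{ak\}]=\{zak\}$, since $kz=0$. By induction and symmetry,
\begin{equation}\label{ak}
\{ak\},\ \{kb\}\in\frg
\end{equation}
for all nonempty words $a$ in $\frg_-$ and $b$ in $\frg_+$.

Next we show that $\frg_0\Gamma+\Gamma\frg_0\subseteq\Gamma$. Since
$[\frg_0,\Gamma]\subseteq\Gamma$, it suffices to prove
$d\Gamma\subseteq\Gamma$ for $d=[z',z]$, with $z,z'$ as above. This is
clear if $j=n$. For $j<n$, put $d'=[\{k_2z'\},\{zk_1\}]\in\frg_0$. By
\eqref{zero}, $d'k=k_2dk_1k$ and $kd'=kk_2dk_1$ for $k\in\Gamma$. So
modulo $\Gamma$,
\[
0\equiv[d',k]\equiv d\,[k_2k_1,k].
\]
The ideal $\{k\in\Gamma\mid dk\in\Gamma\}$ of $\Gamma$ thus contains
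$[\Gamma,\Gamma]$, and it equals $\Gamma$.

\emph{Step 3: $K(\cU_i)=\frg_i$ for $i\ne0$.} Let $U_\pm$ be the span of
all words in $\frg_\pm$, including the empty word. By Step 2 and the PBW
theorem,
\[
\cU\Gamma=U_-\Gamma,\qquad \Gamma\cU=\Gamma U_+,\qquad
\cU=\cU\Gamma\cU=U_-\Gamma U_+ .
\]
Let $w=ak_1k_2b$, where $a,b$ are words of degrees $-j,l$, with
$0\le j,l\le n$ and $j\ne l$. We must show that $\{w\}\in\frg$. If $j=0$
or $l=0$, this is \eqref{ak}. If $l=n$, then
$w^*\in\cU_nU_-\subseteq\Gamma U_+$. If $j=n$, then $w^*\in U_-\Gamma$.
So \eqref{ak} applies in these cases too. In the remaining cases
\eqref{zero} gives $\{w\}=[\{ak_1\},\{k_2b\}]$.

\emph{Step 4: a simple quotient.} Let $\frk=\ker\pi$. Modulo shorter
products, an alternating product of five elements of $V$ is skew in its
entries from $V^+$ and in those from $V^-$. It is therefore congruent to
half its pentad. Hence $\Gamma$ is spanned by products of two or four
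elements. By (H2), $\{kv\}\in\frk$ for $k\in\Gamma$, $v\in\frk_n$. Then
also $\{kvk'^*\}=\{k\{k'v\}\}-\{kk'v\}\in\frk$. The ideal generated by
$\Gamma\frk_n\Gamma^*$ is thus a graded $*$-ideal $N'$ with
$K(N'_n)=K(\Gamma\frk_n\Gamma^*)\subseteq\frk$.

For any graded $*$-ideal $N'$, the ideal $\pi(N'\cap\frg)$ is $0$ or
$L$. It is zero if and only if $K(N'_n)\subseteq\frk$, and also if and
only if $K(N'_{-n})\subseteq\frk$. So there is a largest graded
$*$-ideal $N$ with $N\cap\frg\subseteq\frk$. It contains
$\Gamma\frk_n\Gamma^*$ and, by symmetry, $\Gamma^*\frk_{-n}\Gamma$. A
strictly larger graded $*$-ideal $N'$ has $K(N'_n)+\frk_n=V^+$. It then
contains $\Gamma V^+\Gamma^*$, hence $\Gamma$, and so equals $\cU$.

Thus $R=\cU/N$ is graded $*$-simple. The leading terms of a nonzero
$*$-ideal fill $R$. So such an ideal contains a nonzero element of the
lowest component $R_{-n}$, and $R$ is $*$-simple. From now on we work
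with the images in $R$.

\emph{Step 5: $\frk$ is central.} We have $R=R\Gamma R=R\Gamma^*R$. For
$v\in\frk_n$, $\Gamma RvR\Gamma^*=\Gamma v\Gamma^*=0$, and so $v=0$. Now
let $z\in\frk_j$ with $0<j<n$. For $k\in\Gamma$, $a\in R_{-j}$ and
$v\in B_n$, Steps 2 and 3 and \eqref{zero} give
\[
\{kzav\}=[\{kz\},\{av\}]\in\frk_n=0 .
\]
So $X=\Gamma zR_{-j}B_n$ consists of symmetric elements. It is the
component of degree $n$ of the ideal which it generates. That ideal is a
proper $*$-ideal, so $X=0$. By \eqref{zero}, $\Gamma zRB_n=0$, whence
$\Gamma z=0$.

Thus $\Gamma\frk_+=0$. Since $[\frg_+,\frk_+]\subseteq\frk_+$, we get
$\Gamma R\frk_+=\Gamma U_+\frk_+=0$, and so $\frk_+=0$. By symmetry
$\frk_-=0$. The ideal $\frk\subseteq\frg_0$ then commutes with
$\frg_\pm$, which generate $\frg$. So $\frk$ is the center of $\frg$. By
Step 3, $L=\frg/\frk$ is as in Definition \ref{types}(1).
\end{proof}

\section{Simple Lie superalgebras with a finite grading}

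Either $E=E^{(m)}$ for some $m$, or there is no such $m$. Propositions
\ref{bounded} and \ref{unbounded} cover the two cases, and together they
prove the main result.

\begin{theorem}\label{main}
Let $L$ be a central simple Lie superalgebra over a field of
characteristic zero, with $L_{\bar1}\ne0$ and with a finite grading.
Assume that the grading is inner or that $L$ is finitely generated. Then
at least one of the following holds:
\begin{enumerate}
\item[(i)] $L$ is of associative type;
\item[(ii)] $L$ is of vectorial type;
\item[(iii)] the multiplication algebra of $L$ contains a nonzero
operator of finite rank.
\end{enumerate}
\end{theorem}

The case $L_{\bar1}=0$ is Zelmanov's theorem \cite{Z1}. In a Lie
superalgebra graded by a finite root system, the coroot of an even root
defines a finite inner grading. This gives the following.

\begin{corollary}
Let $\Delta$ be the root system of a finite-dimensional split simple Lie
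algebra or classical Lie superalgebra, for example {\rm A}$(1,1)$. Every
simple $\Delta$-graded Lie superalgebra with nonzero odd part satisfies
{\rm(i)}, {\rm(ii)} or {\rm(iii)} over its centroid.
\end{corollary}

\begin{remark}
Let $\F=\mathbb C$, and let $L$ have at most countable dimension. By the
Nullstellensatz for countably generated complex algebras, we may take
$\K=\mathbb C$ in Proposition \ref{unbounded}. If $\frp$ has finite
codimension, then $L$ is finite-dimensional or is dense in a simple
linearly compact Lie superalgebra (see \cite{K1}, \cite{K2}).

To see this, let $L$ be infinite-dimensional and enlarge $\frp$ to a
maximal subsuperalgebra. The corresponding completion of $L$ is
primitive. By \cite[Sec.~1]{CK} it is semisimple and has a closed ideal
$\mathfrak s\otimes\Lambda(k)$ of finite codimension, with
$\mathfrak s$ simple. This ideal contains $L$, so it is the whole
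completion, and then $k=0$.
\end{remark}

\begin{remark}\label{open}
The superalgebra $\mathfrak{sl}_{2,2}(A)$ over a simple unital
associative superalgebra $A$, taken modulo its center, is A$(1,1)$-graded
and of associative type. The superalgebras $W(m|r)$ and $K(1|r)$ of
polynomial vector fields, graded by assigning degrees to the odd
variables, are of vectorial type.

Alternative (iii) contains the finite-dimensional superalgebras, but
these are also of vectorial type, with $\frp=L_{\bar0}$. We know of no
example as in Theorem \ref{main} which satisfies (iii) alone, and we
have not proved that none exists. Nor have we listed the superalgebras
of vectorial type in infinitely many variables. The hypothesis that the
grading be inner or $L$ be finitely generated is used only in
Proposition \ref{unbounded}.
\end{remark}

\end{document}
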